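# Symmetric steps and symmetric vertices in Dyck paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the generating function for Dyck paths by degree of symmetry is D-finite and not algebraic. It satisfies a linear differential equation of order five with coefficients of degree at most 27, and none of smaller order. This settles a conjecture of Elizalde, based on computations of Bostan. The proof expresses the generating function through the diagonal of an algebraic series.

The same formula counts symmetric vertices, and it gives a Maxwell limit law for both statistics.

## 1. Introduction

A *Dyck path* of semilength $n$ is a sequence $P=(h_0,h_1,\dots,h_{2n})$ of nonnegative integers with $h_0=h_{2n}=0$ and $|h_i-h_{i-1}|=1$. For $0\le i<n$, vertex $i$ is *symmetric* if $h_i=h_{2n-i}$. For $1\le i\le n$, step $i$ is *symmetric* if both $h_{i-1}=h_{2n-i+1}$ and $h_i=h_{2n-i}$. Write $\mathrm{sv}(P)$ for the number of symmetric vertices and $\mathrm{ds}(P)$ for the number of symmetric steps. The latter is the *degree of symmetry* of $P$. For example, $P=(0,1,2,1,0,1,0)$ has $\mathrm{sv}(P)=2$ and $\mathrm{ds}(P)=1$.

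Let $\mathcal D_n$ be the set of Dyck paths of semilength $n$. We study the generating function (GF)
$$D(s,v,z)=\sum_{n\ge0}\sum_{P\in\mathcal D_n}s^{\mathrm{ds}(P)}v^{\mathrm{sv}(P)}z^n=1+svz+2s^2v^2z^2+(3s^3v^3+2sv^2)z^3+\cdots,$$
and we abbreviate $D(s,1,z)$ to $D(s,z)$. A series is *D-finite* if its partial derivatives span a finite-dimensional space over the rational functions.

These statistics were studied by Elizalde [4]. When negative heights are allowed, he showed that the GF by degree of symmetry is $1/(2(1-s)z+\sqrt{1-4z})$, and that the limit law is Rayleigh. For Dyck paths he obtained functional equations, which were left unsolved. Computations by Bostan led to the conjecture [4, Conjecture 6.2] that $D(s,z)$ is D-finite in $z$ but not algebraic, and that it satisfies a fifth-order linear differential equation with polynomial coefficients of maximum degree 27 in $z$.

The closest solved models weight vertices rather than steps. Pairs of noncrossing paths above a wall are counted by their contacts in [8, 9], and some quarter plane walks are counted by their boundary visits in [1]. These papers use the obstinate kernel method (see also [2]), from which we borrow the elimination step of Section 3.

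Here we prove the conjecture, show that the order five is minimal, and find the joint limit law of the two statistics. The main tool is a formula for $D(s,v,z)$ as a diagonal. The *diagonal* in $x$ and $q$ of a series $\sum c_{i,j}x^iq^j$, whose coefficients may involve other variables, is $\sum c_{n,n}z^n$. We use the theorems of Lipshitz [6, 7] that algebraic power series are D-finite and that diagonals of D-finite power series are D-finite.

Throughout the paper, $t=1-s$ and $\bar x=1/x$.

## 2. Statement of the main theorem

**Theorem 2.1.**

(a) *The series $D(s,v,z)$, $D(s,z)$ and $D(1,v,z)$ are D-finite.*

(b) *The series $D(s,z)$ is not algebraic in $z$ for any real $s\ne0,1$. The same holds for $D(1,v,z)$ for any real $v\neq0,1$.*

(c) *There are $c_0,\dots,c_5\in\mathbb Z[s,z]$, of degree at most $27$ in $z$ and with $c_5\ne0$, such that*
$$\sum_{j=0}^5c_j(s,z)\,\frac{\partial^j}{\partial z^j}D(s,z)=0.$$
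*There is no such equation of order less than five, whatever the degrees of its coefficients.*

The values excluded in (b) give the constant $1$ and the Catalan GF. We do not address whether the degree 27 is the least possible.

Section 3 derives the diagonal formula, which gives (a). Section 4 evaluates the diagonal, proves (b), and writes $D(s,z)$ in terms of an elliptic integral. Section 5 obtains (c) from the analytic continuations of this integral. Section 6 deduces the limit law.

## 3. Counting Dyck paths according to symmetric steps and symmetric vertices

As in [4], we fold the path at its midpoint and read the two halves as one walk in the plane. For $0\le i\le n$, put
$$(u_i,w_i)=\left(\frac{h_i+h_{2n-i}}2+1,\ \frac{h_i-h_{2n-i}}2\right).$$
This is a bijection from $\mathcal D_n$ to the walks with $n$ steps from $\{(\pm1,0),(0,\pm1)\}$ that start at $(1,0)$, stay in the wedge $|w|<u$, and end on the axis $w=0$.

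Give weight $svz$ to a step along the axis, $vz$ to a step that leaves it, and $z$ to every other step. Let $f(u,w)$ be the GF for walks in the wedge from $(1,0)$ to $(u,w)$, and set
$$R_j=f(j,0),\qquad R(x)=\sum_{j\ge1}R_jx^j.$$
Then $D(s,v,z)=R(1)$. The only neighbor of $(1,0)$ in the wedge is $(2,0)$, so
$$R_1=1+svzR_2.\tag{1}$$

Define
$$a=z(x+\bar x),\qquad b=1-a,\qquad B=\sqrt{b^2-4z^2},\qquad y=\frac{b-B}{2z}.$$
These are power series in $z$ whose coefficients are Laurent polynomials invariant under $x\mapsto\bar x$. They satisfy $z(y^2+1)=by$.

The function $\phi(u,w)=x^uy^{|w|}-x^{|w|}y^u$ vanishes when $|w|=u$. Removing the last step of each walk therefore gives
$$\sum_{\mathbf p}f(\mathbf p)\Big(\phi(\mathbf p)-\sum_{\mathbf q}\mathrm{wt}(\mathbf p\to\mathbf q)\,\phi(\mathbf q)\Big)=\phi(1,0),$$
where $\mathbf p$ ranges over the wedge and $\mathbf q$ over all four neighbors of $\mathbf p$. Off the axis, the expression in parentheses is $(1-a-b)\phi(\mathbf p)=0$. At $\mathbf p=(u,0)$ it is $Yx^u-X(x)y^u$, where
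$$Y=1-sva-2vzy=1-v+v(ta+B),$$
$$X(x)=1-svb-2vzx=1-sv+svz\bar x-(2-s)vzx.$$
Hence
$$Y R(x)-X(x)R(y)=x-y.$$

Replacing $x$ by $\bar x$ changes neither $y$ nor $Y$. Eliminating $R(y)$ between the two equations, we find
$$X(\bar x)R(x)-X(x)R(\bar x)=(x-\bar x)\Phi,\qquad\text{where }\ \Phi=1+\frac{sv(2a-1)}Y.$$
Write $\Phi_j=[x^j]\Phi$ and $R_0=0$. Since $X(x)R(\bar x)$ contains no positive power of $x$, for $j\ge1$ we have
$$(1-sv)R_j+svzR_{j-1}-(2-s)vzR_{j+1}=\Phi_{j-1}-\Phi_{j+1}.\tag{2}$$
Summing (2) over $j\ge1$ gives
$$(1-sv-2tvz)R(1)+(2-s)vzR_1=\Phi_0+\Phi_1.$$
The case $j=1$ of (2), together with (1), gives
$$(2t+s^2v)R_1=2-s+s(\Phi_2-\Phi_0).$$
Putting $\mu=(2-s)v/(2t+s^2v)$, we conclude that
$$(1-sv-2tvz)R(1)=\Phi_0+\Phi_1-s\mu z(\Phi_2-\Phi_0)-(2-s)\mu z.$$

By the symmetry of $\Phi$,
$$\Phi_1=[x^0]\frac{a\,\Phi}{2z},\qquad \Phi_2-\Phi_0=[x^0]\frac{(a^2-4z^2)\,\Phi}{2z^2}.$$
Substituting the definition of $\Phi$ yields the following formula.

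**Proposition 3.1.** *Let $g(a)=(a+2z)\big(1-s\mu(a-2z)\big)(2a-1)$. Then*
$$(1-sv-2tvz)\,D(s,v,z)=1-2t\mu z+\frac{sv}{2z}\,[x^0]\,\frac{g(a)}{1-v+v(ta+B)}.\tag{3}$$

Set $z=xq$, so that $a=q(1+x^2)$. Then $(2t+s^2v)g(a)/Y$ becomes an algebraic power series in $s,v,x,q$. Its diagonal in $x$ and $q$ is $2t+s^2v$ times the constant term in (3). The same is true after setting $v=1$ or $s=1$. Theorem 2.1(a) now follows from Lipshitz's theorems.

## 4. Evaluating the diagonal

We evaluate the diagonal as a contour integral, following Hautus and Klarner [5]. This method was applied to an algebraic GF for Dyck paths in [3], where only poles contribute. In our case the contour encloses a branch cut.

Let $z>0$ be small and regard $a$ as a complex variable. Take $A=\sqrt{a^2-4z^2}$ with cut $[-2z,2z]$, and $B$ with cut $[1-2z,1+2z]$, so that $A\sim a$ and $B\sim b$ at infinity. For $F$ holomorphic near the first cut,
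$$[x^0]F(a)=\frac1\pi\int_0^\pi F(2z\cos\theta)\,d\theta=\frac1{2\pi i}\oint F(a)\frac{da}A,\tag{4}$$
where the contour goes counterclockwise around that cut.

We will meet integrals that end at a square-root branch point depending holomorphically on a parameter. While that point stays away from the other singularities, the integral is half of a loop integral, so it is holomorphic in the parameter. The next lemma describes a collision of two branch points.

**Lemma 4.1.** *Let $\psi(p,\epsilon)$ be holomorphic near $(0,0)$, and fix a small $c>0$. For small $\epsilon>0$,*
$$\int_\epsilon^c\frac{\psi(p,\epsilon)\,dp}{\sqrt{p^2-\epsilon^2}}=-U(\epsilon)\log\epsilon+H(\epsilon),$$
*where $H$ is holomorphic at $0$ and*
$$U(\epsilon)=\frac1\pi\int_0^\pi\psi(\epsilon\cos\theta,\epsilon)\,d\theta=\frac1{2\pi i}\oint_{|p|=c}\frac{\psi(p,\epsilon)\,dp}{\sqrt{p^2-\epsilon^2}}.$$

*Proof.* Substitute $p=(\xi+\epsilon^2/\xi)/2$, so that $dp/\sqrt{p^2-\epsilon^2}=d\xi/\xi$. The Laurent expansion of $\psi$ in $\xi$ has the form
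$$U(\epsilon)+\sum_{j\ge1}\psi_j(\epsilon)\,(\xi^j+\epsilon^{2j}\xi^{-j}),$$
with $\psi_j$ holomorphic. With $\xi_c=c+\sqrt{c^2-\epsilon^2}$, the integral equals
$$U(\epsilon)\log(\xi_c/\epsilon)+\sum_{j\ge1}\frac{\psi_j(\epsilon)}j\,(\xi_c^j-\epsilon^{2j}\xi_c^{-j}).$$
The sum converges uniformly for complex $\epsilon$ near $0$, by Cauchy's estimates on $|\xi|=3c$. ∎

*Proof of Theorem 2.1(b).* In the two cases, $L(a)=1-v+vta$ equals $ta$ and $1-v$ respectively, so it is real and nonzero for $a\ge1/2$. Also $2t+s^2v\neq0$, so (3) applies.

Use (4) with $F=g/(L+vB)$ and enlarge the contour. The residues at the zeros of $L+vB$ and at infinity are algebraic functions of $z$. The second cut contributes $\pm vI(z)/\pi$, where
$$I(z)=\int_{1-2z}^{1+2z}\frac{g(a)}{L(a)^2+v^2(4z^2-b^2)}\sqrt{\frac{4z^2-b^2}{a^2-4z^2}}\;da.$$
This function is analytic for $0<z<1/4$.

Put $p=2a-1$ and $\epsilon=1-4z$. Near $p=\epsilon=0$, the integrand is
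$$\frac{p(p-\epsilon)\,\chi(p,\epsilon)}{\sqrt{p^2-\epsilon^2}}\,dp,$$
with $\chi$ holomorphic and $\chi(0,0)\ne0$. Lemma 4.1 gives $I=-U\log\epsilon+H$ with $U\sim\chi(0,0)\epsilon^2/2$. Thus $I$ has a logarithmic singularity and is not algebraic. By (3), neither is the GF. ∎

For the rest of this section and the next, fix $v=1$ and $0<s<1$. Put $k=4z$, $m=1-t^2$, $p=2a-1$, and
$$N(p)=4(B^2-t^2a^2)=(1-p)^2-t^2(1+p)^2-k^2,$$
$$S(p)=\frac{(a+2z)B}{(b-2z)A}=\sqrt{\frac{p^2-(1+k)^2}{p^2-(1-k)^2}}.$$
The function $S$ is even, has cuts $\pm[1-k,1+k]$, and equals $1-2k/p^2+\cdots$ at infinity. The roots of $N$ are
$$p_1=\frac{1+t^2-\sqrt\delta}m,\qquad p_2=\frac{1+t^2+\sqrt\delta}m,\qquad\text{where }\delta=4t^2+mk^2.$$
The residues of $pS/N$ at these roots are
$$r_1=-\frac{p_1S(p_1)}{2\sqrt\delta},\qquad r_2=\frac{p_2S(p_2)}{2\sqrt\delta}.$$

Let $J$ and $J^-$ be the values of $\frac1{2\pi i}\oint (pS/N)\,dp$ around the right and left cuts respectively. For small $k>0$, the residue theorem gives
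$$J+J^-+r_1+r_2=1/m.\tag{5}$$
Since $N(1\pm k)=-t^2(2\pm k)^2$, we have $p_1<1-k<1+k<p_2$ for $0<k\le 1$. Hence $r_2$ and
$$J=\frac1\pi\int_{1-k}^{1+k}\frac{p}{-N(p)}\sqrt{\frac{(1+k)^2-p^2}{p^2-(1-k)^2}}\;dp$$
are analytic for $0<k<1$.

**Proposition 4.2.** *For $0<s<1$ and $0<z<1/4$,*
$$D(s,z)=\frac{1+t-2st(1-2z)(J+2r_2)}{2(1+t^2)z}.\tag{6}$$

*Proof.* By analyticity we may assume that $z$ is small. Put $\eta=1-2z$ and $\ell=1+t^2-m(a-2z)$. Equation (3) reads
$$(1+t^2)\,t\eta\,D(s,z)=1+t^2-2t(1+t)z+\frac s{2z}[x^0](F_1+F_2),\tag{7}$$
where
$$F_1=\frac{4(a+2z)\,p\,\ell\,B}N,\qquad F_2=-\frac{4(a+2z)\,p\,\ell\,ta}N.$$
Expanding both sides shows that $(b-2z)\ell=N/4+t^2\eta^2$. Therefore
$$F_1\frac{da}A=\Big(\frac12+\frac{2t^2\eta^2}N\Big)pS\,dp.$$
The integrals $\frac1{2\pi i}\oint pS\,dp$ around the two cuts are equal and add up to $-2k$. So (4) gives
$$[x^0]F_1=-2z+2t^2\eta^2J^-.$$

The function $F_2$ is rational in $a$. Its polynomial part is $t(2a^2+a+1-4z)+2t^3\eta^2/m$, whose constant term in $x$ is $t\eta^2(1+t^2)/m$. Moreover, $F_2/F_1=-ta/B$ equals $-1$ at $p_1$ and $1$ at $p_2$. Enlarging the contour in (4), we get
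$$[x^0]F_2=t\eta^2(1+t^2)/m+2t^2\eta^2(r_1-r_2).$$

Adding the two constant terms and using (5),
$$[x^0](F_1+F_2)=-2z+\frac{t(1+t)}s\eta^2-2t^2\eta^2(J+2r_2).$$
Substitution into (7) gives (6). ∎

## 5. The differential equation

### 5.1. The analytic continuations of $D(s,z)$

Consider the curve $W^2=(p^2-(1-k)^2)(p^2-(1+k)^2)$, which has genus one for $k\ne0,\pm1$. On it we have $S=(p^2-(1+k)^2)/W$. The differential
$$\omega=\Big(\frac{pS}N-\frac p{mW}\Big)dp=p\Big(\frac{p^2-(1+k)^2}N-\frac1m\Big)\frac{dp}W$$
is regular at infinity. Its poles lie above $p_1$ and $p_2$, and its residues are $\pm r_1$ and $\pm r_2$. Put
$$Q_1=N(k-1)=4-4k-t^2k^2,\qquad Q_2=N(-k-1)=4+4k-t^2k^2.$$
The points $p_1,p_2$ and the four branch points are distinct unless $k$ lies in
$$\Sigma=\{0,\pm1,\pm2\}\cup\{k:\delta Q_1Q_2=0\}.$$
For $0<t<1$, the six zeros of $\delta Q_1Q_2$ are simple and different from $0,\pm1,\pm2$.

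A *period* is an integral of $\omega$ over a closed path on the curve that avoids the poles. Let $\mathcal V$ be the complex span of the periods, as functions of $k$. It is spanned by $r_1$, $r_2$ and the periods over any two cycles that form a homology basis of the curve. As $k$ moves in $\mathbb C\setminus\Sigma$, cycles can be deformed along with it. Thus analytic continuation carries $\mathcal V$ onto the corresponding space at the new point.

For small $k>0$, the space $\mathcal V$ is spanned by $r_1$, $r_2$ and
$$\Omega_1=\frac1{2\pi i}\oint_{\text{right cut}}\omega=J-\frac1{2m},\qquad \Omega_2=\int_{k-1}^{1-k}\omega,$$
where the last path follows the real axis with a detour around $p_1$. Equation (6) becomes
$$D(s,z)=\rho-\frac{2st}{1+t^2}\cdot\frac{2-k}k\,(\Omega_1+2r_2),\qquad \rho=\frac{1+t+t^2+2tz}{2(1+t)(1+t^2)z}.\tag{8}$$
So $D(s,z)$ belongs to the space
$$\mathcal L=\mathbb C\rho+\frac{2-k}k\,\mathcal V.$$

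We need two expansions. From now on, $H$ denotes any function holomorphic at the point under discussion.

First let $\epsilon=1-k\to0$. Near $p=0$ we have $\omega=p\,\chi(p,\epsilon)\,dp/\sqrt{p^2-\epsilon^2}$ with $\chi$ holomorphic. Here $\partial_p\chi(0,0)\ne0$, because $N'(0)\neq0$ and everything else in $\chi$ is even in $p$. Lemma 4.1 gives
$$\Omega_1=U_1\log(1-k)+H,\tag{9}$$
where $U_1$ has a zero of order exactly two at $k=1$. In particular, $\Omega_1$ is not algebraic. The lemma also identifies $U_1$ as a constant multiple of a period around $[k-1,1-k]$. Continued back to small $k$ near the real axis, $U_1$ is therefore a nonzero multiple of $\Omega_2$ plus a combination of $r_1$ and $r_2$.

Next let $k\to0$. Substitute $p\mapsto-p$ near the left endpoint of $\Omega_2$. The two ends of the integral combine into
$$\int_{1-c}^{1-k}pS(p)\Big(\frac1{N(p)}-\frac1{N(-p)}\Big)dp.\tag{10}$$
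Lemma 4.1, applied in the variable $1-p$, gives
$$\Omega_2=\pm U_0\log k+H,\qquad U_0=J-J^-=2\Omega_1+r_1+r_2,\tag{11}$$
where the last equality comes from (5). We have $U_0\not\equiv0$ because $\Omega_1$ is not algebraic. We also have $U_0=O(k)$, because $S=1+O(k)$ on the circle $|p-1|=c$.

**Lemma 5.1.** *The space $\mathcal L$ has dimension five, and it is spanned by the analytic continuations of $D(s,z)$.*

*Proof.* At the zero of $Q_1$ in $(0,1)$, the root $p_1$ meets the branch point $k-1$ to first order. A loop around this zero changes the sign of $r_1$ and fixes $r_2$. A loop around a zero of $\delta$ takes $r_1$ to $\pm r_2$. It follows that $r_1$, $r_2$ and any nonzero rational function are linearly independent. Also, $\Omega_1$ is not algebraic, and $\Omega_2$ is the only spanning function with a logarithm at $k=0$. Hence $\dim\mathcal L=5$.

Let $\mathcal L_0$ be the span of the continuations of $\frac k{2-k}D(s,z)$. By (8) and (9), a loop around $k=1$ shows that $U_1\in\mathcal L_0$. By (11), a loop around $k=0$ then shows that $U_0\in\mathcal L_0$. Using $U_0$ to eliminate $\Omega_1$ from (8), we get
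$$\frac{k\rho}{2-k}-\frac{st}{1+t^2}(3r_2-r_1)\in\mathcal L_0.$$
The two loops of the first paragraph now give $r_1\in\mathcal L_0$ and then $r_2\in\mathcal L_0$. Therefore $\mathcal L_0$ also contains $k\rho/(2-k)$, $\Omega_1$ and $\Omega_2$. ∎

### 5.2. The degree of the coefficients

**Proposition 5.2.** *Let $k_0\in\Sigma\cup\{\infty\}$. Put $\epsilon=k-k_0$, or $\epsilon=1/k$ if $k_0=\infty$. Near $k_0$, the space $\mathcal L$ has a basis whose elements are holomorphic at $k_0$, except for those in the following table. In each row, $U$ and $H$ are holomorphic at $k_0$.*

| $k_0$ | exceptional basis elements |
|---|---|
| $\pm2$ | none |
| zero of $\delta Q_1$ | $\epsilon^{-1/2}H$ |
| zero of $Q_2$ | $\epsilon^{1/2}H$ |
| $1$ | $U\log\epsilon+H$, with $U=O(\epsilon^2)$ |
| $-1$ | $U\log\epsilon+H$, with $U=O(\epsilon^4)$ |
| $0$ | $\rho$ (a simple pole) and $U\log\epsilon+H$ |
| $\infty$ | $U\log\epsilon+H$, with $U=O(\epsilon^2)$ |

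We first show how this gives Theorem 2.1(c), using the classical Wronskian argument of Riemann and Fuchs. Take a basis of $\mathcal L$, and form the $6\times5$ matrix whose row $l$, for $0\le l\le5$, consists of the $l$th derivatives in $k$. Let $M_j$ be the minor obtained by deleting row $j$. The operator $\sum_j(-1)^jM_j\partial_k^j$ annihilates $\mathcal L$, and $M_5\ne0$ by Lemma 5.1. A change of basis multiplies all the minors by one constant, so we may estimate them using the bases in the table.

If $U\log\epsilon+H$ lies in $\mathcal L$, then so does $U$, being a multiple of the difference of two branches. Having no logarithm, $U$ is a combination of the other four basis elements. A column operation thus removes $\log\epsilon$ from the matrix. At a finite point where $U=O(\epsilon^d)$, it leaves entries $H^{(l)}+O(\epsilon^{d-l})$.

It follows that each $M_j$ is $\epsilon^{-\nu}$ times a holomorphic function, with these values of $\nu$:

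| $k_0$ | $\pm2$ | zero of $\delta Q_1$ | zero of $Q_2$ | $1$ | $-1$ | $0$ |
|---|---|---|---|---|---|---|
| $\nu$ | $0$ | $11/2$ | $9/2$ | $3$ | $1$ | $10$ |

For the last entry, the two exceptional columns contribute poles of orders at most $1+l$ and $l'$, taken from distinct rows $l,l'\le5$.

At infinity, the four holomorphic basis elements can be chosen to be $O(1)$, $O(k^{-1})$, $O(k^{-2})$ and $O(k^{-3})$. After the column operation, the fifth column has entries $H^{(l)}+O(k^{-2-l})$. The orders of differentiation in a minor add up to at least $10$. The terms $O(k^{-2-l})$ therefore contribute $O(k^{-6-2-10})$. The terms $H^{(l)}$ give a minor of five holomorphic functions, which is $O(k^{-10-10})$ by the same reduction. Hence $M_j=O(k^{-18})$.

Now consider
$$k^{10}(1-k)^3(1+k)\,(\delta Q_1)^{11/2}\,Q_2^{9/2}\,M_j.$$
Every branch of this function extends holomorphically across each point of $\Sigma$, so it is entire by the monodromy theorem. Its growth at infinity makes it a polynomial of degree at most
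$$10+3+1+22+9-18=27.$$

This gives the required equation, with complex coefficients, for each fixed $s\in(0,1)$. Any linear differential equation with polynomial coefficients for $D(s,z)$ is also satisfied by its continuations. By Lemma 5.1, its order is at least five.

Finally, choose $s\in(0,1)$ transcendental. The existence of an equation of given order and degree amounts to a nonzero solution of a homogeneous linear system over $\mathbb Q(s)$. Such a system has a nonzero solution over $\mathbb C$ exactly when it has one over $\mathbb Q(s)$. Both conclusions therefore hold with $s$ an indeterminate, and clearing denominators gives Theorem 2.1(c).

*Proof of Proposition 5.2.* At each point we describe the two residues and two periods over a homology basis. After multiplication by $(2-k)/k$, these form a basis of $\mathcal L$ together with $\rho$.

Suppose first that $k_0\ne0,\pm1,\infty$. The curve is smooth at $k_0$, so we can choose two basis cycles that avoid the poles for all $k$ near $k_0$. Their periods are holomorphic. The residues behave as follows.

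- At a zero of $\delta$, the double root of $N$ is not a branch point. Using one local branch of $S$ at both roots, $r_1+r_2$ is holomorphic and $r_2-r_1=\epsilon^{-1/2}H$.
- At a zero of $Q_1$, one root meets the simple pole $k-1$ of $S^2$ to first order. Its residue is $\epsilon^{-1/2}H$, and the other residue is holomorphic.
- At a zero of $Q_2$, one root meets the simple zero $-k-1$ of $S^2$ to first order. Its residue is $\epsilon^{1/2}H$, and the other residue is holomorphic.
- At $k_0=2$, one root meets $1-k$ to second order. Its residue has at most a simple pole, which the factor $2-k$ removes. At $k_0=-2$, one root meets $1+k$ to second order, and its residue is holomorphic. In both cases the other residue is holomorphic.

At $k_0=0,\pm1$, the roots of $N$ are simple and are not branch points, so both residues are holomorphic.

At $k_0=\pm1$, the branch points $\pm\epsilon$ collide. Take as first cycle a small fixed circle around them, whose period is holomorphic. Take as second period twice an integral from $\epsilon$ to one of the other two branch points, and apply Lemma 4.1. At $k_0=1$, the function $\psi$ of the lemma is divisible by $p$, so $U=O(\epsilon^2)$. At $k_0=-1$, it has the form
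$$\psi=p(p^2-\epsilon^2)\chi_1(p,\epsilon)+p\,\chi_2(p^2,\epsilon)$$
with $\chi_1,\chi_2$ holomorphic. Terms odd in $p$ do not contribute to $U$, so $U=O(\epsilon^4)$.

At $k_0=0$, the period $\Omega_1$ is holomorphic, and (11) holds with $U_0=O(k)$. After multiplication by $(2-k)/k$, the coefficient of the logarithm is still holomorphic. The simple poles that appear are removed by subtracting multiples of $\rho$.

At $k_0=\infty$, substitute $p=kq$. Then $\omega$ keeps its form, with $k$ replaced by $\epsilon$ and $N$ replaced by
$$\widetilde N(q)=mq^2-2(1+t^2)\epsilon q+m\epsilon^2-1.$$
At $\epsilon=0$, the roots $\pm1/\sqrt m$ of $\widetilde N$ are simple and different from $\pm1$. As at $k_0=0$, the residues and one period are holomorphic. The other period is $U\log\epsilon+H$, where $U$ comes from the analogue of (10). That integrand contains the factor $1/\widetilde N(q)-1/\widetilde N(-q)$, which is now divisible by $\epsilon$. Hence $U=O(\epsilon^2)$. Since $\rho$ and $(2-k)/k$ are holomorphic at infinity, the last row of the table follows. ∎

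## 6. The limiting distribution of the two statistics

Proposition 3.1 also determines how symmetric a typical Dyck path is.

**Theorem 6.1.** *If $P_n$ is uniform in $\mathcal D_n$, then $(\mathrm{ds}(P_n),\mathrm{sv}(P_n))/\sqrt n$ converges in distribution to $(Z,2Z)$, where $Z$ has the Maxwell density $\frac4{\sqrt\pi}\xi^2e^{-\xi^2}$ on $\xi>0$.*

*Proof.* Fix $\lambda_1,\lambda_2>0$, and put
$$s=e^{-\lambda_1/\sqrt n},\qquad v=e^{-\lambda_2/\sqrt n},\qquad \lambda=\lambda_1+2\lambda_2.$$
With $x=e^{i\theta}$ and $\zeta=1/z$, we have
$$\zeta Y=(1-v)\zeta+2vt\cos\theta+v\sqrt{(\zeta-2\cos\theta)^2-4}.$$
This function maps the upper half-plane to itself and is $\zeta+O(1)$ at infinity. Its reciprocal is therefore the Stieltjes transform of a probability measure $\sigma_\theta$, and $[z^j]\,1/Y=\int\Lambda^j\,d\sigma_\theta(\Lambda)$.

Write $\Lambda=2\cos\theta+2\cos\varphi$ with $0<\varphi<\pi$. By Stieltjes inversion, on this interval
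$$d\sigma_\theta=\frac1{\pi v}\,\frac{\sin^2\varphi}{\sin^2\varphi+\gamma^2}\,d\varphi,\qquad \gamma=t\cos\theta+\frac{(1-v)\Lambda}{2v}.$$
The rest of $\sigma_\theta$ consists of atoms at real zeros of $\zeta Y$, and these lie in $[-2,2]$. Indeed, let $\zeta$ be real and outside the interval, with $|\zeta|>2$. Then $B\ge0$, and $B>|a|$ when $a\le0$, so $Y>0$.

Let $e_j$ be the coefficient of $z^j$ on the right side of (3). For $j\ge2$, uniformly in large $n$,
$$e_j=\frac{2s}{\pi^2}\int_0^\pi\!\!\int_0^\pi(1+\cos\theta)(\cos\theta-\cos\varphi)\big(\Lambda+2s\mu(1-\cos\theta)\big)\frac{\Lambda^{j-2}\sin^2\varphi}{\sin^2\varphi+\gamma^2}\,d\theta\,d\varphi+O(2^j).$$
The maximum $|\Lambda|=4$ is attained only at $(0,0)$ and $(\pi,\pi)$, where $\cos\theta-\cos\varphi$ vanishes to second order. Hence $e_j=O(4^j/(j+1)^2)$ uniformly. The corner $(\pi,\pi)$ contributes only $O(4^j/j^3)$, because of the factor $1+\cos\theta$.

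Substitute $\theta=\alpha/\sqrt n$ and $\varphi=\beta/\sqrt n$. For fixed $i$, dominated convergence gives
$$\frac{n^2e_{n-i}}{4^{n-i}}\longrightarrow K=\frac1{2\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{(\beta^2-\alpha^2)\beta^2}{\beta^2+\lambda^2}\,e^{-(\alpha^2+\beta^2)/4}\,d\alpha\,d\beta.$$
Write $\beta^2/(\beta^2+\lambda^2)=1-\lambda^2/(\beta^2+\lambda^2)$. The term $1$ contributes nothing, by antisymmetry. Integrating over $\alpha$ leaves
$$K=\frac{\lambda^2}{2\pi^{3/2}}\int_0^\infty\frac{2-\beta^2}{\beta^2+\lambda^2}\,e^{-\beta^2/4}\,d\beta.$$

By (3),
$$[z^n]D(s,v,z)=\frac1{1-sv}\sum_{i=0}^n\Big(\frac{2tv}{1-sv}\Big)^ie_{n-i}.$$
Since $tv\le1-sv$, the $i$th summand is $O(4^nn^{-2}\,2^{-i}(i+1)^2)$, so we may pass to the limit term by term. We have $1-sv-tv/2\sim\lambda/(2\sqrt n)$ and $|\mathcal D_n|\sim4^n/\sqrt{\pi n^3}$. Therefore
$$\frac{[z^n]D(s,v,z)}{|\mathcal D_n|}\longrightarrow\frac{2\sqrt\pi K}\lambda=\frac1\pi\int_0^\infty\frac{\lambda}{\beta^2+\lambda^2}(2-\beta^2)e^{-\beta^2/4}\,d\beta.$$
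Finally, use the identities
$$\frac\lambda{\beta^2+\lambda^2}=\int_0^\infty e^{-\lambda\xi}\cos(\beta\xi)\,d\xi,\qquad\int_0^\infty(2-\beta^2)\cos(\beta\xi)\,e^{-\beta^2/4}\,d\beta=4\sqrt\pi\,\xi^2e^{-\xi^2}.$$
They show that the limit is $\mathbb E\,e^{-(\lambda_1+2\lambda_2)Z}$. The continuity theorem for Laplace transforms completes the proof. ∎

## References

[1] N. R. Beaton, A. L. Owczarek, A. Rechnitzer, Exact solution of some quarter plane walks with interacting boundaries, *Electron. J. Combin.* 26 (2019), P3.53.

[2] M. Bousquet-Mélou, M. Mishna, Walks with small steps in the quarter plane, *Contemp. Math.* 520 (2010), 1–39.

[3] S. Elizalde, Fixed points and excedances in restricted permutations, arXiv:math/0212221.

[4] S. Elizalde, The degree of symmetry of lattice paths, *Ann. Comb.* 25 (2021), 877–911. Numbering as in arXiv:2002.12874.

[5] M. L. J. Hautus, D. A. Klarner, The diagonal of a double power series, *Duke Math. J.* 38 (1971), 229–235.

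[6] L. Lipshitz, The diagonal of a D-finite power series is D-finite, *J. Algebra* 113 (1988), 373–378.

[7] L. Lipshitz, D-finite power series, *J. Algebra* 122 (1989), 353–373.

[8] A. L. Owczarek, A. Rechnitzer, T. Wong, Exact solution of two friendly walks above a sticky wall with single and double interactions, *J. Phys. A* 45 (2012), 425002.

[9] R. Tabbara, A. L. Owczarek, A. Rechnitzer, An exact solution of two friendly interacting directed walks near a sticky wall, *J. Phys. A* 47 (2014), 015202.
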